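\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ps}{\operatorname{ps}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\bw}{{\boldsymbol w}}

\title{On real curves of high genus on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Welschinger invariants and their higher genus versions due to Shustin provide real curves of genus at most three through generic real configurations of points on del Pezzo surfaces. We prove the existence of such curves for a positive proportion of all genera. The result holds for large multiples of any real ample class on any real del Pezzo surface whose real part contains a projective plane and a second component, provided that a small part of the configuration lies on the second component. On a two-component cubic surface it covers the upper third of the range of genera. The curves obtained are irreducible and nodal, and all their nodes are real. The proof uses no signed count. It combines a mod $2$ cycle in a Severi variety with a vanishing theorem for families of loops on a surface.
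\end{abstract}

\section{Introduction}

Let $X$ be a real del Pezzo surface with canonical class $K$, and let $D$ be a real ample class. Finitely many irreducible curves of genus $g$ in $|D|$ pass through $-DK+g-1$ generic points. A basic question of real enumerative geometry is whether one of them must be real when the points are real, whatever their position.

For $g=0$ the main tool is the signed count of Welschinger \cite{We}, which is known to be positive in many cases \cite{IKS1,IKS2}. For $g>0$ this count depends on the points \cite[Theorem 3.1]{IKS1}. Shustin \cite{Sh} found that invariance is restored if the points are distributed, with suitable parities, among $g+1$ components of $\R X$. He deduced the existence of real curves of genus $1$, $2$ and $3$ on certain surfaces, and Brugall\'e \cite{Br} extended the construction to symplectic four-manifolds. In this approach the genus is smaller than the number of components of $\R X$, whereas the arithmetic genus $p_a(D)$ grows quadratically with $D$. At the other end of the range, the case $g=p_a(D)-1$ can be treated by computing the Euler characteristic of a pencil \cite{DK,Sh}. The other real invariants of positive genus concern different problems: curves in varieties of odd dimension \cite{GZ}, constraints on the toric boundary \cite{IS}, or configurations near a tropical limit \cite{SS}.

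The aim of this paper is to answer the question for a positive proportion of all genera. To our knowledge, this was not known on any del Pezzo surface. We assume that $\R X$ has a component $F_0\simeq\R P^2$ and at least one more component $F_1$. In Section \ref{main} we prove that, for $D=dA$ with $A$ ample and $d$ large, real curves exist in every genus between $p_a(D)-cd^2$ and $p_a(D)$, where $c>0$ does not depend on $d$. The configuration has order $d^2$ points. We only require that $d^{3/2}$ of them lie in $F_1$; the others may be real or form conjugate pairs. In Section \ref{examples} we make the range explicit for two surfaces. For a two-component cubic surface and $D=-dK$ it is
\[
d^2-3d+4\ \le\ g\ \le\ p_a(D)=\tfrac32d(d-1)+1 .
\]
The facts on families of curves that we need are collected in the Appendix.

The two components play different roles. Curves with $h$ non-contractible real circles on $F_0$ have at least $\binom h2$ nodes, and those with exactly $\binom h2$ nodes form a mod $2$ cycle of odd degree in the real linear system. This settles the question for a sequence of genera with gaps of size $O(d)$. We fill the gaps by forcing nodes on $F_1$, one at a time. The new nodes stay away from the circles on $F_0$, and this makes it possible to prove that the resulting curve is irreducible.

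The use of cup powers and Steenrod squares for families of real hypersurfaces is borrowed from the work of Gromov and Guth on minimax problems, see \cite{Gu}. The idea that topology can force fibers with many singular points appears in \cite{Gr}. The wall-crossing in Lemma \ref{start} is a mod $2$ relative of Turaev's cobracket \cite{Tu}.

The method has two limitations. It proves existence and gives no asymptotic lower bound for the number of real curves. It also does not apply to surfaces with connected real part, so we do not settle the question for the plane.

\section{Existence of real curves of high genera}\label{main}

Let $X$ be a real del Pezzo surface, and let $F_0\simeq\R P^2$ and $F_1$ be distinct connected components of $\R X$. Let $D$ be a real ample class with $-DK\ge4$, and put
\[
N=\dim|D|=(D^2-DK)/2 .
\]
Integral curves in $|D|$ with $\delta$ nodes have genus $g=p_a(D)-\delta$ and depend on $n=N-\delta=-DK+g-1$ parameters. A configuration of $n$ points is called \emph{generic} if it belongs to a certain dense Zariski open subset of $X^n$, specified in Section \ref{proof2}. The surface $X$ itself need not be generic.

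\begin{theorem}\label{t1}
Let $X,F_0,F_1$ be as above, and let $A$ be a real ample class. There is $c>0$ such that the following holds for all sufficiently large $d$ and all integers $0\le\delta\le cd^2$. Every generic conjugation-invariant configuration of $\dim|dA|-\delta$ points, at least $d^{3/2}$ of which belong to $F_1$, lies on a real integral nodal curve $C\in|dA|$ of genus $p_a(dA)-\delta$, all of whose nodes are real.
\end{theorem}

We derive this from an effective statement, which needs some notation. Let $C$ be a reduced real curve and $F$ a component of $\R X$. A \emph{circle of $C$ over $F$} is a connected component of the real part of the normalization of $C$ that is mapped to $F$. Two circles \emph{meet} if their images do. A \emph{pseudoline} of $C$ is a circle over $F_0$ that is not contractible in $F_0$; it need not be embedded. Let $\ps(C)$ be the number of pseudolines, and put $\ps(C)=0$ for a non-real integral curve. We write $\delta(C)$ for the sum of the $\delta$-invariants of all singular points of $C$, and $\delta_F(C)$ for the sum over those lying in $F$.

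\begin{theorem}\label{t2}
Let $h,k\ge0$ be integers satisfying the following conditions.
\begin{enumerate}
\item[(A)] There is a real morphism $\varphi:X\to\PP^2$ that maps $F_0$ diffeomorphically onto $\R P^2$, such that $|D-hM|$, where $M=\varphi^*{\mathcal O}(1)$, contains a reduced real curve $G$ disjoint from $F_0$. We allow $G=0$.
\item[(B)] Suppose that $C_1\ne C_2$ are integral curves, $C_1+C_2$ is a real member of $|D|$, and $h=h_1+h_2$ with $0\le h_i\le\ps(C_i)$. Then $C_1C_2-h_1h_2>1$. If both curves meet $F_1$, then also $C_1C_2-h_1h_2>k$.
\end{enumerate}
Put $\delta=\binom h2+k$. Then every generic conjugation-invariant configuration of $N-\delta$ points, at least $3k+(2k)^{3/2}$ of which belong to $F_1$, lies on a real integral nodal curve $C\in|D|$ with exactly $\delta$ nodes. This curve has $h$ pseudolines, $\binom h2$ nodes in $F_0$, and $k$ nodes in $F_1$.
\end{theorem}

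All homology and cohomology groups have coefficients in ${\mathbb Z}/2$. Let $P\simeq\R P^N$ be the space of real curves in $|D|$, and let $\omega$ generate $H^1(P)$. Let $V^\circ_\delta\subset|D|$ be the set of integral curves with $\delta(C)=\delta$, and $V_\delta$ its closure. We put $t=\binom h2$.

\subsection{Curves with many pseudolines}

Let $Y_0\subset P$ be the closure of the set of real integral nodal curves with exactly $t$ nodes and $h$ pseudolines.

\begin{lemma}\label{start}
Under conditions (A) and (B), the restriction of $\omega^{N-t}$ to $Y_0$ is nonzero.
\end{lemma}

\begin{proof}
Put $Z=\{C\in\R V_t^\circ:\ps(C)=h\}$. By Lemma \ref{circles}(iii), $Z$ is open and closed in $\R V^\circ_t$. By Lemma \ref{circles}(i), every $C\in Z$ has $\delta_{F_0}(C)=t$. Triangulate $\R V_t$ compatibly with $Z$ and with the sets listed in Lemma \ref{boundary}, and let $z$ be the sum of all $(N-t)$-simplices in the closure $\overline Z$. Non-nodal curves form a subset of smaller dimension, so $z$ is a chain in $Y_0$. We show that it is a cycle of odd degree.

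\smallskip
\emph{Step 1: $z$ is a cycle.} Let $C$ be an interior point of an $(N-t-1)$-simplex in $\overline Z$. By Lemma \ref{boundary}, there are three cases.

If $C\in V_t^\circ$, then $Z$ coincides with $\R V_t$ near $C$. The number of adjacent $(N-t)$-simplices is even, as for any real algebraic set \cite[Proposition 11.1.1]{BCR}.

Suppose that $C=C_1+C_2$ with $C_1,C_2$ integral and $\delta(C)=t+1$. Lemma \ref{circles}(iv) gives $\ps(C_1)+\ps(C_2)\ge h$. Choose $h_1,h_2$ as in (B). Then
\[
t+1=\delta(C)\ge C_1C_2+\binom{h_1}2+\binom{h_2}2=t+C_1C_2-h_1h_2 ,
\]
contrary to (B). So this case does not occur.

Finally, let $C$ be integral with $t+1$ nodes. The adjacent $(N-t)$-simplices of $\R V_t$ correspond to the choice of a real node and one of its two real smoothings. The two smoothings have the same number of pseudolines if the node lies outside $F_0$, is solitary, or joins two different circles. Otherwise the node cuts a circle $\gamma$ over $F_0$ into two loops. One smoothing replaces $\gamma$ by these two loops, and the other by a single circle homologous to $\gamma$. The numbers of pseudolines differ only if both loops are non-contractible, and then they are $\ps(C)+2$ and $\ps(C)$. Call such a node \emph{odd}. It suffices to show that the number of odd nodes is even.

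A circle $\gamma$ with an odd node is contractible. It therefore has two closed lifts $\tilde\gamma$ and $-\tilde\gamma$ to $S^2$, which we orient by an orientation of $\gamma$. Its odd nodes correspond to the antipodal pairs of points of $\tilde\gamma\cap(-\tilde\gamma)$. The antipodal map exchanges the lifts and reverses the orientation of $S^2$, so the two points of a pair have the same intersection sign. The total intersection number is zero. Hence the number of pairs is even, and $z$ is a cycle.

\smallskip
\emph{Step 2: a test subspace.} Choose $2h$ general points in $\R P^2$. Let $\Pi\subset P$ consist of the curves $G+\varphi^*Q$, where $Q$ is a real plane curve of degree $h$ through these points. Then $\Pi$ is a projective subspace of dimension $h(h+3)/2-2h=t$.

Suppose that $G+\varphi^*Q\in\overline Z$, and let $\ell$ be a real line not contained in $Q$. The circle $F_0\cap\varphi^{-1}(\ell)$ meets every pseudoline. So it meets each nearby curve of $Z$ in at least $h$ points, counted with multiplicities. Since $G\cap F_0=\emptyset$ and $\varphi$ is a local isomorphism along $F_0$, we find in the limit that all $h$ points of $\ell\cap Q$ are real. Every non-real point of $Q$ lies on a real line, and this line must then be contained in $Q$. Thus $Q$ is a union of real lines. As it passes through $2h$ general points, it consists of $h$ distinct lines joining them in pairs. There are $(2h-1)!!$ such curves, which is an odd number.

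\smallskip
\emph{Step 3: each of these curves counts once.} Let $C=G+\varphi^*Q$ be one of them. By Bertini's theorem the pull-backs of the $h$ lines are integral, and $C$ is reduced. Its singular points in $F_0$ are $t$ nodes. Let $\Sigma\subset|D|$ be the germ at $C$ of the locus where these $t$ nodes persist. It is defined by $t$ equations, whose differentials are the evaluations at the nodes. A plane curve of degree $h$ through the $2h$ points and the nodes of $Q$ has $h+1$ points on each line of $Q$, so it equals $Q$. Hence $\Sigma$ is smooth of codimension $t$, and $\R\Sigma$ meets $\Pi$ transversally at $C$.

Near $C$ we have $\overline Z\subset\R\Sigma$, because $\delta_{F_0}=t$ on $Z$. Conversely, all members of $\R\Sigma$ have $h$ pseudolines. By \eqref{dimbound}, those with no singular points other than the $t$ nodes are dense in $\R\Sigma$. We claim that they are irreducible if close to $C$. Otherwise a sequence of them splits as $C_1'+C_2'$, where $C_i'$ contains $h_i$ of the pseudolines and $C_1'C_2'=h_1h_2$. In the limit $C=C_1+C_2$, where $C_i$ contains the pull-backs of $h_i$ lines. Hence
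\[
h_1h_2=C_1C_2\ge M^2h_1h_2 .
\]
Here $C_1C_2>0$, since an ample divisor is connected. Also $M^2=\deg\varphi\ge2$, since $\R X$ is disconnected and so $\varphi$ is not birational. This is a contradiction.

Thus $\overline Z=\R\Sigma$ near $C$, and $\langle\omega^{N-t},z\rangle=(2h-1)!!=1\bmod2$.
\end{proof}

\subsection{A vanishing lemma}

Let $F$ be any component of $\R X$. For a point $p\in F$ that is not a base point of $|D|$, the curves through $p$ form a hyperplane $P_p\subset P$. Let $u_p\in H^1(P,P\setminus P_p)$ be its Thom class; its image in $H^1(P)$ is $\omega$. For $T\subset P$ and a finite set $S\subset F$, let $T_S$ be the set of curves of $T$ that contain $S$.

The next lemma says that a family which passes through enough points of $F$, and acquires no new singularities there, sweeps out $F$ an even number of times.

\begin{lemma}\label{vanish}
Let $T\subset P$ be a semialgebraic set of reduced curves with $\delta_F=j$, in which nodal curves are dense. Suppose that $\binom{m+1}2>j$, and let $S\subset F$ consist of $3m$ points that are not base points of $|D|$. Then
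\[
\omega\prod_{p\in S}u_p=0\qquad\text{in }H^{3m+1}(T,T\setminus T_S).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{circles}(iii), the pairs $(C,\gamma)$, where $C\in T$ and $\gamma$ is a circle of $C$ over $F$, form a finite covering $\widetilde T\to T$. Over it we have a circle bundle $\pi:{\mathcal U}\to\widetilde T$ with a continuous map $\nu:{\mathcal U}\to F$. Let $\widetilde T_p$ be the closed set of pairs with $p\in\nu(\gamma)$, and let $\tau_p$ generate $H^2(F,F\setminus p)$. Integration along the fibers gives classes
\[
v_p=\pi_!\nu^*\tau_p\in H^1(\widetilde T,\widetilde T\setminus\widetilde T_p).
\]
Since $F$ is connected, the image $x\in H^1(\widetilde T)$ of $v_p$ does not depend on $p$.

\smallskip
\emph{Step 1: a transfer formula.} If $\tr$ denotes the transfer of the covering, then
\begin{equation}\label{transfer}
\tr(v_p)=u_p\ \text{ in }H^1(T,T\setminus T_p),\qquad \tr(x)=\omega\ \text{ in }H^1(T).
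\end{equation}
To see this, take a path $C_s$, $0\le s\le1$, in $T$, with a continuous family of real equations $f_s$. Define two ${\mathbb Z}/2$-valued functions of $p\in F\setminus(C_0\cup C_1)$. The first is the degree over $p$ of the map from the cylinders swept by the circles of $C_s$. The second equals $1$ exactly when $f_1(p)/f_0(p)<0$. The curves are reduced, so both functions change by one each time $p$ crosses $C_0$ or $C_1$ at a general point. Hence their difference is constant. For a short path there is a point on none of the $C_s$, so the constant is zero. It is zero for every path, because both functions are additive under subdivision.

Thus the two sides of \eqref{transfer} agree on paths with ends outside $T_p$. They also agree on loops, since for a loop we may take $p$ off its initial curve. This proves \eqref{transfer}.

\smallskip
\emph{Step 2: three points on one circle.} For distinct $p,q,r\in F$ we claim that
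\begin{equation}\label{three}
x\,v_pv_qv_r=0\qquad\text{in }H^4\big(\widetilde T,\widetilde T\setminus(\widetilde T_p\cap\widetilde T_q\cap\widetilde T_r)\big).
\end{equation}
Let $\varepsilon\in H^1(\widetilde T)$ be the first Stiefel--Whitney class of the circle bundle, and $U$ the Thom class of the associated disc bundle. The coboundary map sends $\nu^*\tau_p$ to $Uv_p$ and commutes with $\Sq^1$. We have $\Sq^1\tau_p=0$, because $F$ is a surface, and $\Sq^1U=U\varepsilon$. It follows that $\Sq^1v_p=\varepsilon v_p$. Therefore
\[
xv_p=v_p^2=\Sq^1v_p=\varepsilon v_p .
\]
Now $v_pv_qv_r$ is the integral, along the fibers of the third fiber power of ${\mathcal U}$, of a class supported on the closed set
\[
\{(s_1,s_2,s_3):\ \nu(s_1)=p,\ \nu(s_2)=q,\ \nu(s_3)=r\}.
\]
This set lies in the open set where $s_1,s_2,s_3$ are distinct. There the cyclic order of the three points orients the circle, so the pull-back of $\varepsilon$ vanishes. Excision and the projection formula give $\varepsilon v_pv_qv_r=0$, which proves \eqref{three}.

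\smallskip
\emph{Step 3: exchange of circles.} Put $I=S\sqcup\{0\}$. Let $T^\sharp$ be the fiber power of $\widetilde T$ over $T$ indexed by $I$. Its points are curves of $T$ with chosen circles $\gamma_i$, $i\in I$, not necessarily distinct. Write $v_p(\gamma_i)$ and $x(\gamma_i)$ for the pull-backs from the $i$th factor, and regard $v_p(\gamma_i)$ as a class supported on the preimage of $T_p$. By \eqref{transfer}, the class $\omega\prod u_p$ is the transfer of
\[
\Theta=x(\gamma_0)\prod_{p\in S}v_p(\gamma_p),
\]
which is supported on the preimage of $T_S$. We show that $\Theta=0$.

For any two chosen circles $\gamma,\gamma'$, the classes $v_p(\gamma)$ and $v_p(\gamma')$ lie in the same relative cohomology group. Their product is unchanged if either factor is replaced by its absolute image. Hence
\begin{equation}\label{exchange}
v_p(\gamma)\,x(\gamma')=v_p(\gamma)\,v_p(\gamma')=x(\gamma)\,v_p(\gamma').
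\end{equation}
So $\Theta$ does not change if $\gamma_0$ and $\gamma_p$ are interchanged in its formula. Repeating this, we may permute the $\gamma_i$ arbitrarily.

Fix a connected component of $T^\sharp$. Whether two chosen circles coincide is constant on it, and by Lemma \ref{circles}(iii) so is whether they meet. If four of them coincide, we move one of these to position $0$, and $\Theta=0$ by \eqref{three}. If two of them do not meet, we move them to positions $0$ and $p$. The middle term of \eqref{exchange} then vanishes, since no curve has $p$ on both circles, and again $\Theta=0$. In the remaining case, the $3m+1$ chosen circles include $m+1$ distinct circles that meet pairwise. Lemma \ref{circles}(i) would then give $\binom{m+1}2\le j$, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}\label{proof2}

Consider the finitely many varieties $V_i$, their subvarieties $W_i$ from Lemma \ref{boundary}, and the complements in $V_i$ of the sets of integral nodal curves with $i$ nodes. We call $\bw$ generic if, for each such variety $V$ and each $\bw'\subset\bw$, the curves of $V$ through $\bw'$ form a set of dimension at most $\dim V-|\bw'|$. This holds on a dense Zariski open set of configurations.

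For $0\le j<k$, let $m_j$ be the least positive integer with $\binom{m_j+1}2>j$. Then $m_j\le1+\sqrt{2j}$, so $\sum_j3m_j\le3k+(2k)^{3/2}$. Choose disjoint sets $S_j\subset\bw\cap F_1$ with $|S_j|=3m_j$.

For $0\le j\le k$, let $Y_j\subset P$ be the closure of the set of real integral nodal curves that
\begin{itemize}
\item pass through $S_0\cup\dots\cup S_{j-1}$,
\item have $h$ pseudolines,
\item have $t$ nodes in $F_0$, $j$ nodes in $F_1$, and no other nodes.
\end{itemize}
It is a compact semialgebraic subset of $\R V_{t+j}$ of dimension at most
\[
a_j=N-t-j-|S_0|-\dots-|S_{j-1}| .
\]
We prove by induction that $\omega^{a_j}$ is nonzero on $Y_j$. The case $j=0$ is Lemma \ref{start}.

Let $j<k$, and choose $z\in H_{a_j}(Y_j)$ with $\langle\omega^{a_j},z\rangle=1$. By semicontinuity, reduced members of $Y_j$ have $\delta_{F_0}\ge t$ and $\delta_{F_1}\ge j$. Those with $\delta_{F_1}=j$ form an open subset $T\subset Y_j$, in which nodal curves are dense. Put $Y'=(Y_j)_{S_j}$ and $Y''=Y'\setminus T$. The cap product with supports gives a class
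\[
z'=\Big(\omega\prod_{p\in S_j}u_p\Big)\cap z\in H_{a_{j+1}}(Y'),\qquad\langle\omega^{a_{j+1}},z'\rangle=1 .
\]
In Borel--Moore homology this product commutes with restriction to open subsets (see \cite[Section 19.1]{Fu}). By Lemma \ref{vanish}, $z'$ is therefore mapped to zero in the exact sequence
\[
H_{a_{j+1}}(Y'')\longrightarrow H_{a_{j+1}}(Y')\longrightarrow H^{BM}_{a_{j+1}}(Y'\cap T).
\]
Hence $\omega^{a_{j+1}}$ is nonzero on $Y''$.

Let $C\in Y''\setminus W_{t+j}$. By Lemma \ref{boundary}, $C$ is reduced and $\delta(C)\le t+j+1$. Since $C\notin T$, we must have
\[
\delta(C)=t+j+1,\qquad\delta_{F_0}(C)=t,\qquad\delta_{F_1}(C)=j+1 .
\]
Lemma \ref{circles}(iii), applied to the set where $\delta_{F_0}=t$, gives $\ps(C)=h$.

Suppose that $C$ is reducible. Then $C=C_1+C_2$ with $C_1,C_2$ integral; put $h_i=\ps(C_i)$. The total intersection multiplicity of $C_1$ and $C_2$ along $F_0$ is
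\[
t-\delta_{F_0}(C_1)-\delta_{F_0}(C_2)\le t-\binom{h_1}2-\binom{h_2}2=h_1h_2 .
\]
All their other intersection points lie in $F_1$ and contribute at most $j+1\le k$. Thus $C_1C_2-h_1h_2\le k$, and this number is at most $0$ unless both curves meet $F_1$. This contradicts (B).

So $C$ is integral, hence nodal by Lemma \ref{boundary}, and $C\in Y_{j+1}$. It follows that $Y''\setminus Y_{j+1}$ consists of curves of $W_{t+j}$ through $S_0\cup\dots\cup S_j$. This set has dimension less than $a_{j+1}$. Therefore $H_{a_{j+1}}(Y_{j+1})\to H_{a_{j+1}}(Y_{j+1}\cup Y'')$ is onto, and $\omega^{a_{j+1}}$ is nonzero on $Y_{j+1}$. The induction is complete.

The $a_k$ unused points of $\bw$ form a conjugation-invariant set. The real curves through them form a projective subspace of $P$ of codimension at most $a_k$, and $\omega^{a_k}$ vanishes on its complement. Hence $Y_k$ contains a curve $C$ through all of $\bw$. Since $C\in V_\delta$ and $\bw$ is generic, $C$ is integral and nodal with $\delta=t+k$ nodes. By semicontinuity, $t$ of them lie in $F_0$ and $k$ in $F_1$. Lemma \ref{circles}(iii) gives $\ps(C)=h$. \qed

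\subsection{Proof of Theorem \ref{t1}}

We first construct $\varphi$. Embed $X$ in a projective space by $|-3K|$. The real line bundle defined by $-3K$ is nontrivial on $F_0$, since $F_0$ is non-orientable. So the preimage of $F_0$ in the unit sphere admits an odd diffeomorphism onto $S^2\subset\R^3$. Approximate it in the $C^1$ topology by an odd polynomial map, and make this map homogeneous by multiplying its terms by powers of the sum of the squares of the coordinates. After a small perturbation, the three resulting forms have no common zero on $X$. They define a real morphism $\varphi:X\to\PP^2$ that is a diffeomorphism on $F_0$. Let $M=\varphi^*{\mathcal O}(1)$.

Choose $\epsilon\in\{0,1\}$ so that the real line bundle $A-\epsilon M$ is trivial on $F_0$. Adding a suitable class $2(aA+bM)$ with $a,b\ge0$, we obtain a class $R$ that has a real section without zeros on $F_0$. Indeed, first choose $a$ so that the bundle is globally generated. Then write a continuous nonvanishing section over $F_0$ as a combination of global sections, and approximate the coefficients by real forms of even degree on $F_0\simeq\R P^2$.

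Fix a small $c_1>0$, let $d$ be large, and let $0\le h\le c_1d$ with $h\equiv\epsilon d\pmod2$. Then $dA-hM$ equals $2B$ or $R+2B$, where $B$ is a real class. Both $B$ and $dA-hM$ are very ample. A sum of squares of real sections of $B$, multiplied if necessary by the section of $R$, gives a member of $|dA-hM|$ disjoint from $F_0$. A general nearby real member is smooth. This proves (A).

Choose $\lambda>0$ such that $\lambda A-M$ is ample. In the situation of (B), we may assume that $e=AC_1\le dA^2/2$. The Hodge index theorem gives
\[
C_1C_2=de-C_1^2\ge de-e^2/A^2\ge de/2 .
\]
Intersecting $C_1$ with the pull-back of a general real line, we get $h_1\le MC_1\le\lambda e$. If $c_1<\min(1/8,1/(4\lambda))$ and $d>4$, then
\[
C_1C_2-h_1h_2\ge e(d/2-\lambda h)\ge d/4>\max(1,2h).
\]
So (B) holds for all $k\le2h$.

Put $c=c_1^2/3$. Given $0\le\delta\le cd^2$, choose $h\ge0$ with $h\equiv\epsilon d\pmod2$ and $\binom h2\le\delta<\binom{h+2}2$. For large $d$ we have $h\le c_1d$, and $k=\delta-\binom h2\le2h<d/4$. Then $3k+(2k)^{3/2}\le d^{3/2}$, and Theorem \ref{t2} applies. \qed

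\section{Examples}\label{examples}

In both examples $D=-dK$ and $M=-K$. The maps $\varphi$ are classical real-fibered morphisms, see \cite{KLM}.

\subsection{Two-component cubic surfaces}

\begin{theorem}\label{t3}
Let $X\subset\PP^3$ be a smooth real cubic surface with $\R X\simeq\R P^2\sqcup S^2$. Let $d\ge2$ and
\[
d^2-3d+4\le g\le\tfrac32d(d-1)+1 .
\]
Then every generic conjugation-invariant configuration of $3d+g-1$ points, at least $8d^{3/2}+6d$ of which belong to the sphere, lies on a real integral nodal curve of genus $g$ in $|-dK|$, all of whose nodes are real.
\end{theorem}

Since $3d+g-1\ge d^2+3$, such configurations exist for all these genera once $d\ge76$.

\begin{proof}
Let $\varphi$ be the projection from a real point inside the sphere $F_1$. Every real line through this point meets $F_1$ twice and $F_0$ once, transversally. So $\varphi$ is a diffeomorphism on $F_0$. If $0\le h\le d$ and $h\equiv d\pmod2$, then (A) holds with $G$ cut out by a general positive definite form of degree $d-h$.

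We check (B) for $k\le2d-3$. The surface has exactly three real lines $E_1,E_2,E_3$. Their real parts are non-contractible circles in $F_0$, their sum is $-K$, and they generate the real Picard group over ${\mathbb Q}$ (see \cite{Se} and \cite[Section 3.1]{Sh}). There are three cases.

If $C_1$ or $C_2$ is a line, it is real and does not meet $F_1$. We have $C_1C_2=d+1$ and $h_1h_2\le d-1$, so $C_1C_2-h_1h_2\ge2$.

Suppose that neither curve is a line and $h_1h_2=0$. The smaller of the two degrees, $e$, satisfies $2\le e\le3d/2$. By the Hodge index theorem, $C_1C_2\ge de-e^2/3>2d-2$.

Suppose that neither curve is a line and $h_1,h_2\ge1$. Then both curves are real. Each $\R E_i$ meets every pseudoline, so
\[
C_1E_i=h_1+\alpha_i,\qquad C_2E_i=h_2+\beta_i,\qquad\alpha_i,\beta_i\ge0,\quad\alpha_i+\beta_i=d-h .
\]
Inverting the intersection matrix of the three lines gives $C_1C_2=\frac12\sum_{i\ne j}(C_1E_i)(C_2E_j)$. Hence
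\begin{align*}
C_1C_2-h_1h_2&=2h_1h_2+h_1\sum_i\beta_i+h_2\sum_i\alpha_i+\frac12\sum_{i\ne j}\alpha_i\beta_j\\
&\ge2(h-1)+3(d-h)\ \ge\ 2d-2 .
\end{align*}
This proves (B).

For $h\le d-2$ we have $\binom{h+2}2-\binom h2=2h+1\le2d-3$. So the numbers $\binom h2+k$ take all values from $0$ to $\binom d2+2d-3$, which is the stated range of genera. Finally, $3k+(2k)^{3/2}\le6d+8d^{3/2}$.
\end{proof}

\subsection{Surfaces of degree 2 with two projective planes}

When both components are projective planes, it does not matter how the real points are distributed between them.

\begin{theorem}\label{t4}
Let $X$ be a real del Pezzo surface of degree $2$ with $\R X\simeq\R P^2\sqcup\R P^2$. Let $d\ge4$ and $g=d^2-d+1-\delta$, where $0\le\delta<(d-1)(d-3)/8$. Then every generic conjugation-invariant configuration of $2d+g-1$ points, at least $6d^{3/2}+6d$ of which are real, lies on a real integral nodal curve of genus $g$ in $|-dK|$, all of whose nodes are real. In particular, for large $d$ this holds for every generic configuration of real points.
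\end{theorem}

\begin{proof}
Let $F_1$ be a component containing at least half of the real points. The anticanonical map $\varphi$ is a double covering branched along a quartic without real points, and it is a diffeomorphism on each component. Choose $h\ge0$ with $h\equiv d\pmod2$ and $\binom h2\le\delta<\binom{h+2}2$. Then $k=\delta-\binom h2\le2h\le d-2$, and $3k+(2k)^{3/2}\le3d+3d^{3/2}$. Condition (A) holds with $G$ the pull-back of a general plane curve of degree $d-h$ without real points.

In the situation of (B), we may assume that $e=-KC_1\le d$. Put $q(s)=ds-s^2/2$, which increases on $[0,d]$. By the Hodge index theorem, $C_1C_2\ge q(e)$. Since $h_1\le e$ and $h\le d/2$, we have
\[
h_1h_2\le h_1(d/2-h_1)\le q(h_1)/2\le q(e)/2 .
\]
For $e\ge2$ this gives $C_1C_2-h_1h_2\ge q(2)/2=d-1>\max(1,k)$.

For $e=1$, the curve $C_1$ is a real $(-1)$-curve, so $C_1C_2=d+1$ and $C_1C_2-h_1h_2\ge d+1-h>1$. Its real part is connected. If it meets $F_1$, then $h_1=0$ and $C_1C_2-h_1h_2=d+1>k$. This proves (B), and Theorem \ref{t2} applies.
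\end{proof}

\section{Appendix: Degenerations of curves and of their real circles}

\subsection{Severi varieties in codimension one}

We use the following standard facts about a del Pezzo surface $X$.

A family of integral curves of class $B$ and geometric genus $g$ has dimension at most $-BK+g-1$ \cite[Corollary 2.4]{CH}. Summing over irreducible components gives
\begin{equation}\label{dimbound}
\dim\{C\in|D|:\ C\text{ reduced},\ \delta(C)=\delta\}\le N-\delta .
\end{equation}
If $-DK\ge4$, every component of $V_\delta$ has dimension $N-\delta$ and its general member is nodal (Arbarello--Cornalba and Harris; see \cite{Ha} and \cite[Section 2]{DS}). The nodes of a nodal curve in $|D|$ can be smoothed independently, because the normal bundle of its normalization is nonspecial.

The next lemma is close to the description of codimension one degenerations in \cite[Appendix A]{Sh}. We include a proof, since $X$ is not assumed generic.

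\begin{lemma}\label{boundary}
Let $-DK\ge4$. There is a closed subvariety $W_\delta\subset V_\delta$ of dimension at most $N-\delta-2$ such that every $C\in V_\delta\setminus W_\delta$ is one of the following:
\begin{enumerate}
\item[(i)] a member of $V_\delta^\circ$;
\item[(ii)] an integral nodal curve with $\delta+1$ nodes;
\item[(iii)] a sum of two distinct integral curves, with $\delta(C)=\delta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the facts above, integral members of $V_\delta$ other than (i) and (ii) form a set of codimension at least two. Every other member is the image cycle of a stable map of genus $g=p_a(D)-\delta$. Divide these maps into finitely many families according to their discrete data, and consider a family whose image in $V_\delta$ has codimension at most one.

For a component $c$ of the normalized source, let $g_c$ be its genus and $s_c$ the number of preimages of nodes on it. If $c$ is not contracted, let $B_c$ be its image. Let $m_c$ and $\rho_c$ be the degree and the total ramification of the map from $c$ to the normalization of $B_c$. Put $n_c=-B_cK+g(B_c)-1\ge0$. The Riemann--Hurwitz formula gives
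\[
N-\delta=\sum_{c\text{ not contracted}}\Big(m_cn_c+\frac{\rho_c+s_c}2\Big)+\sum_{c\text{ contracted}}\Big(g_c-1+\frac{s_c}2\Big).
\]
By stability, each term of the second sum is at least $1/2$. The image cycles depend on at most $\sum n_c$ parameters, where each distinct curve $B_c$ is counted once. Note that $n_c=0$ means that $B_c$ is rational and $-B_cK=1$; in that case $\rho_c\ge2m_c-2$.

If just one component is not contracted, then $m_c\ge2$ and $(m_c-1)n_c+\rho_c/2\le1$. This forces $m_c=2$, with either $n_c=0$, or $n_c=1$ and $\rho_c=0$. In both cases $-B_cK=1$, so $-DK=2$, which is excluded.

If at least two components are not contracted, each has $s_c\ge1$. Then there are exactly two components, they are joined at one node, and $\rho_c=(m_c-1)n_c=0$ for both. Hence $m_c=1$. Their images are distinct, since otherwise $n_c=0$ and again $-DK=2$. Their genera add up to $g$, which gives $\delta(C)=\delta+1$. This is case (iii).

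We take for $W_\delta$ the closure of the union of all the sets of codimension at least two found above.
\end{proof}

\subsection{Real circles in equigeneric families}

\begin{lemma}\label{circles}
Let $F$ be a component of $\R X$. The following hold for reduced real curves, taken in $|D|$ in (ii)--(iv).
\begin{enumerate}
\item[(i)] The number of pairs of circles of $C$ over $F$ that meet is at most $\delta_F(C)$. In particular, $\delta_{F_0}(C)\ge\binom{\ps(C)}2$.
\item[(ii)] The functions $\delta$ and $\delta_F$ are upper semicontinuous.
\item[(iii)] Let $T$ be a set of such curves on which $\delta$ or $\delta_F$ is constant. Then the circles over $F$ are the fibers of a circle bundle with group $O(2)$ over a finite covering of $T$, and the map from its total space to $F$ is continuous. In particular, for $F=F_0$, the function $\ps$ is locally constant on $T$. If $\delta_F$ is constant and nodal curves are dense in $T$, then the property that two circles meet is locally constant.
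\item[(iv)] If $C$ is reducible, and $C'$ is integral and sufficiently close to $C$, with $\delta(C')=\delta(C)-1$, then $\ps(C')\le\ps(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A singular point with $r$ branches has $\delta$-invariant at least $\binom r2$, and any two non-contractible loops in $\R P^2$ meet. This gives (i).

Choose a conjugation-invariant system of small Milnor balls $B_z$ about the singular points $z$ of $C$. Let $r_z$ be the number of branches at $z$ and $\delta_z$ the $\delta$-invariant. For a nearby curve $C'$, let $\delta'_z$ be the sum of its $\delta$-invariants in $B_z$, and $\Sigma_z$ the normalization of $C'\cap B_z$. The surface $\Sigma_z$ has $r_z$ boundary circles and no closed components. Smoothing all singular points of $C'\cap B_z$ gives the Milnor fiber, whose Euler characteristic is $r_z-2\delta_z$ \cite{Mi}. Hence
\[
\chi(\Sigma_z)=r_z-2(\delta_z-\delta'_z).
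\]
Thus $\delta'_z\le\delta_z$, with equality exactly when $\Sigma_z$ consists of $r_z$ discs. This proves (ii).

Let $C,C'\in T$. Then equality holds for all $z\in F$, and the discs correspond to the branches at $z$. A disc is conjugation-invariant exactly when the branch is real. Its real part is then one arc joining its two real boundary points. Outside the balls, $C'$ is a small smooth deformation of $C$. We obtain a bijection between the circles of $C$ and of $C'$ over $F$.

Parametrize the circles with constant speed for a fixed metric on $F$. The curves have bounded degree, so by the Crofton formula the length of their parts inside the balls tends to zero uniformly with the radii. Hence the parametrizations of the circles of $C'$ converge uniformly to those of $C$ as $C'\to C$, once base points and orientations are chosen continuously. This gives the bundle and the continuity in (iii).

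The property that two circles meet is closed. Suppose that $\delta_F$ is constant, and that two circles of $C$ meet at $z$. The two corresponding invariant discs of a nearby $C'\in T$ intersect, since the linking number of their boundaries is positive. All singular points of $C'$ in $B_z$ are real, because $\delta_F(C')=\delta_F(C)$. If $C'$ is nodal, a common point of the two discs is therefore a real node with one branch on each disc. Both branches are real, so the two circles meet. If nodal curves are dense in $T$, closedness shows that the circles meet for all nearby $C'\in T$. This completes (iii).

In (iv), exactly one ball has $\delta'_z=\delta_z-1$, and its center is real. There $\Sigma_z$ consists of discs and either an annulus or a torus with one hole. Since $C'$ is irreducible and $C$ is not, it is an annulus, and it joins branches of two different components of $C$. The annulus is conjugation-invariant. Its real part is empty, or a circle inside the ball, or two arcs joining its two boundary circles. Accordingly, the real circles are unchanged up to homotopy, or a contractible circle is added, or two circles merge into one whose homology class is their sum. In no case does the number of pseudolines increase.
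\end{proof}

\end{document}
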